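\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Six balls do not cover the Veronese surface]{A short proof that six diameter-one balls do not cover the Veronese surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arman, Bondarenko, Prymak and Radchenko showed that the Veronese surface of diameter $1$ in $\R^5$ is not contained in a union of six balls of diameter $1$. We give a short proof that uses only convexity and area. Like theirs, it starts by turning six such balls into a cover of $\Sph^2$ by spherical ellipses. We then bound the part of each ellipse that is covered only once, and finish by double counting. The combinatorial structure of the cover is never determined, and no Euler characteristic or nerve is needed. Their finite example, with radius $0.50001$, is recovered as well.
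\end{abstract}
\maketitle

\section{Introduction}
Let $g_n$ be the smallest integer such that every set of diameter $1$ in $\R^n$ lies in a union of $g_n$ closed balls of radius $1/2$. The problem of estimating $g_n$ is due to Gr\"unbaum~\cite{Grunbaum}. The growth of $g_n$ is exponential: see~\cite{BL} for an upper bound and~\cite{ABPRsym} for lower bounds.

The problem is related to Borsuk's question of whether $n+1$ sets of smaller diameter always suffice. The answer to that question is negative in high dimensions~\cite{KK}, and the projectors onto the lines of $\R^4$ give a counterexample in dimension nine~\cite{OpenAI}. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} used the projectors onto the lines of $\R^3$ to show that $g_n>n+1$ for $n=5$. This note gives a simpler proof of their result.

We keep their notation. The space $\Sym_0(3)\cong\R^5$ of traceless real symmetric $3\times3$ matrices carries the Euclidean norm $\norm A=\sqrt{\tr A^2}$, and the Veronese surface in it is
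\[
 V=p(\Sph^2),\qquad p(u)=\frac{uu^T-I/3}{\sqrt2}.
\]

\begin{theorem}[\cite{ABPR}]\label{thm:main}
The set $V$ is compact, its convex hull is a five-dimensional convex body, and both have diameter $1$. Neither is contained in a union of six closed balls of radius $1/2$. Hence $g_5\ge7$.
\end{theorem}

\begin{corollary}[\cite{ABPR}]\label{cor:finite}
Some finite subset of $V$ of diameter $1$ is not contained in any union of six closed balls of radius $0.50001$.
\end{corollary}

Three ingredients of our proof come from~\cite{ABPR}, and we reprove them: balls pull back to antipodal pairs of spherical ellipses, each ellipse meets at most five others, and spherical area can be bounded by comparison with a centred disk in a gnomonic chart. The main work in~\cite{ABPR} comes after these steps. All pair and triple intersections of the ellipses are determined, by Euler's formula or by the nerve theorem and a classification of six-vertex complexes. A graph is then embedded in the sphere and shown to have twelve pentagonal faces, one inside each ellipse.

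We replace that part of the proof by one planar inequality, Lemma~\ref{lem:disk}. If five convex sets cover the boundary of a disk, then the area they leave uncovered in the disk is at most that of the inscribed regular pentagon. Comparing the members of a cover with inscribed polygons is an idea of L.~Fejes T\'oth~\cite{FT}, whose method requires that the members do not cross; see~\cite[Section~2]{Kuperberg}. Lemma~\ref{lem:disk} needs no such hypothesis, so we can ignore how the ellipses intersect. Corollary~\ref{cor:finite} takes one additional eigenvalue estimate, which plays no part in the proof of the theorem.

\section{The surface and the preimages of balls}

\subsection{Diameter and convex hull}
For unit vectors $u,v$ we have $\tr(uu^Tvv^T)=(u\cdot v)^2$, and therefore
\[
 \norm{p(u)}^2=\tfrac13,\qquad \norm{p(u)-p(v)}^2=1-(u\cdot v)^2.
\]
So $V$, a continuous image of $\Sph^2$, is compact and has diameter $1$. Both properties pass to the convex hull. By the spectral theorem, the hull contains $(X-I/3)/\sqrt2$ for every positive semidefinite $X$ of trace one, so it contains a neighbourhood of $0$ in $\Sym_0(3)$.

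\subsection{Spherical ellipses}
Let $u_1,u_2,u_3$ be the coordinates of $u$ in some orthonormal basis of $\R^3$. A \emph{spherical ellipse} with semiaxes $a,h>0$ is a set
\[
 C=\Bigl\{u\in\Sph^2:\sqrt{u_2^2/a^2+u_3^2/h^2}\le u_1\Bigr\}.
\]
It is the image of the planar ellipse $\xi^2/a^2+\eta^2/h^2\le1$ under the \emph{gnomonic chart}
\[
 G(\xi,\eta)=\frac{(1,\xi,\eta)}{\sqrt{1+\xi^2+\eta^2}}.
\]
Since $C$ is cut out of the sphere by a closed convex cone, its preimage in the chart of any other ellipse is a plane section of this cone, and so is closed and convex.

Call $C$ \emph{small} if $a,h<1$ and $ah\le0.501$. This holds whenever $a^2+h^2\le1$. (The constant $1/2$ in place of $0.501$ would do for Theorem~\ref{thm:main}.)

\subsection{The preimage of a ball}
Consider the closed ball with centre $A\in\Sym_0(3)$ and radius $R<1/\sqrt3$. Since $\norm{p(u)-A}^2=\frac13-\sqrt2\,u^TAu+\norm A^2$, its preimage under $p$ is
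\[
 E=\{u\in\Sph^2:u^TQu\le0\},\qquad Q=cI-\sqrt2A,
\]
where $c=\norm A^2+\frac13-R^2>0$. Let $\mu_1\le\mu_2\le\mu_3$ be the eigenvalues of $Q$, and use the corresponding eigenvectors as the basis. We have $\tr Q=3c$ and $\tr Q^2=3c^2+2\norm A^2$. Hence $\mu_3\ge c>0$, and the number $\sigma=\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3$ satisfies
\begin{equation}\label{eq:sigma}
 \sigma=\frac{(\tr Q)^2-\tr Q^2}{2}=3\Bigl(c-\frac16\Bigr)^2+\frac14-R^2.
\end{equation}
If $\mu_1<0<\mu_2$, then $E=C\cup(-C)$ for the spherical ellipse $C$ with
\begin{equation}\label{eq:axes}
 a^2=-\frac{\mu_1}{\mu_2},\qquad h^2=-\frac{\mu_1}{\mu_3},\qquad
 a^2+h^2=1-\frac{\sigma}{\mu_2\mu_3}.
\end{equation}

\begin{lemma}\label{lem:preimage}
If $\sigma\ge0$, and in particular if $R=1/2$, then $E$ either lies in a great circle or is an antipodal pair of small ellipses.
\end{lemma}

\begin{proof}
If $\mu_1\ge0$, then $E$ lies in the circle $u_3=0$. If $\mu_1<0$, then $\mu_3^2<\tr Q^2\le(\tr Q)^2$. Thus $\mu_3<\tr Q$, that is, $\mu_2>-\mu_1>0$. Now~\eqref{eq:axes} gives $a^2+h^2\le1$.
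\end{proof}

\section{Two area estimates}
We write $|S|$ for planar area and $\area$ for area on $\Sph^2$. The first estimate is the comparison with a disk used in~\cite{ABPR}: for a measurable planar set $S$,
\begin{equation}\label{eq:disk}
 |S|\le\pi t\quad\Longrightarrow\quad
 \area G(S)\le2\pi\Bigl(1-\frac1{\sqrt{1+t}}\Bigr).
\end{equation}
Indeed, the Jacobian of $G$ is the radially decreasing function $(1+\xi^2+\eta^2)^{-3/2}$. Its integral over $S$ is therefore at most its integral over the disk $\xi^2+\eta^2\le t$, which is the stated bound.

The second estimate is the key step.

\begin{lemma}\label{lem:disk}
Let $D$ be the closed unit disk, and let $K_1,\ldots,K_5\subset D$ be closed convex sets, possibly empty, which cover $\partial D$. Then
\[
 \bigl|D\setminus(K_1\cup\dots\cup K_5)\bigr|\le\frac52\sin\frac{2\pi}5<2.38.
\]
\end{lemma}

\begin{proof}
Partition $\partial D$ into Borel sets $A_j\subset K_j$, and let $\ell_j$ be the length of $A_j$. Every uncovered point of $D$ belongs to one of the sets
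\[
 S_j=\{rz:z\in A_j,\ 0\le r\le1\}\setminus K_j.
\]
We claim that
\begin{equation}\label{eq:sector}
 |S_j|\le\tfrac12\sin\bigl(\min\{\ell_j,\pi\}\bigr).
\end{equation}
This suffices. The five numbers $\min\{\ell_j,\pi\}$ have mean at most $2\pi/5$, and the sine is concave on $[0,\pi]$ and increasing on $[0,2\pi/5]$.

If $A_j$ is empty or $0\in K_j$, then $S_j$ is empty. Otherwise a line strictly separates $0$ from $K_j$. After a rotation, the shortest arc containing $K_j\cap\partial D$ is then $\{e^{i\theta}:|\theta|\le\beta\}$ with $0\le\beta<\pi/2$. The endpoints of this arc lie in $K_j$, and so does the chord joining them. For $e^{i\theta}\in A_j$, the set $K_j$ therefore contains the part of the radius between the chord and the circle, namely the points $re^{i\theta}$ with $\cos\beta/\cos\theta\le r\le1$; see Figure~\ref{fig:chord}. Put $\alpha=\ell_j/2\le\beta$. In polar coordinates,
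\[
 |S_j|\le\frac12\int_{A_j}\frac{\cos^2\beta}{\cos^2\theta}\,d\theta
 \le\int_{\beta-\alpha}^{\beta}\frac{\cos^2\beta}{\cos^2\theta}\,d\theta
 =\frac{\sin\alpha\cos\beta}{\cos(\beta-\alpha)}
 \le\sin\alpha\cos\alpha.
\]
The second inequality holds because the integrand is even and increases with $|\theta|$. The last one follows from the addition formula for $\cos((\beta-\alpha)+\alpha)$. This proves~\eqref{eq:sector}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7,font=\small]
 \begin{scope}
  \foreach \ta/\tb in {-55/-30,5/20,40/55}{
   \fill[gray!35] (0,0)--({cos(55)},{cos(55)*tan(\ta)})--({cos(55)},{cos(55)*tan(\tb)})--cycle;
   \draw[line width=2pt] (\ta:1) arc[start angle=\ta,end angle=\tb,radius=1];}
  \draw (0,0) circle (1);
  \draw[dashed] (-55:1)--(55:1);
  \node[left] at (0,0) {$0$};
  \node[above right] at (55:1) {$e^{i\beta}$};
  \node[below right] at (-55:1) {$e^{-i\beta}$};
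 \end{scope}
 \begin{scope}[xshift=3cm]
  \foreach \ta/\tb in {-55/-27.5,27.5/55}{
   \fill[gray!35] (0,0)--({cos(55)},{cos(55)*tan(\ta)})--({cos(55)},{cos(55)*tan(\tb)})--cycle;
   \draw[line width=2pt] (\ta:1) arc[start angle=\ta,end angle=\tb,radius=1];}
  \draw (0,0) circle (1);
  \draw[dashed] (-55:1)--(55:1);
  \node[left] at (0,0) {$0$};
  \node at (41:1.17) {$\alpha$};
  \node at (-41:1.17) {$\alpha$};
 \end{scope}
\end{tikzpicture}
\caption{Left: $A_j$ is drawn in bold, and $S_j$ lies in the shaded region. Right: moving $A_j$ to the two ends of the arc can only increase the shaded area.}
\label{fig:chord}
\end{figure}

\section{Six pairs of ellipses on the sphere}

\begin{proposition}\label{prop:cover}
Six or fewer antipodal pairs of small ellipses cannot cover $\Sph^2$.
\end{proposition}

\begin{proof}
Suppose that they do. For a member $C$ of the cover, let $C^*$ be the set of points of $C$ that lie in no other member. A point of the sphere either lies in two members or lies in both $C$ and $C^*$ for some $C$. Hence
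\begin{equation}\label{eq:count}
 8\pi\le\sum_C\bigl(\area C+\area C^*\bigr).
\end{equation}

Fix $C$. Its planar ellipse lies in the open unit disk, and $G(z)\cdot G(z')$ has the sign of $1+z\cdot z'$. So any two points of $C$ have positive scalar product, and the same is true in every other member. Thus $C$ misses $-C$. It also meets at most one member of any other pair $\pm C'$, since $u\in C\cap C'$ and $v\in C\cap(-C')$ would give both $u\cdot v>0$ and $u\cdot(-v)>0$. Therefore at most five other members meet $C$. They cover $\partial C$, because the union of all the other members is closed and contains $\Sph^2\setminus C$.

In the chart of $C$, these members cut closed convex sets out of the planar ellipse. That ellipse is the image of $D$ under a linear map of determinant $ah\le0.501$, so Lemma~\ref{lem:disk} gives
\[
 |G^{-1}(C)|\le0.501\pi,\qquad
 |G^{-1}(C^*)|<2.38\cdot0.501<0.38\pi.
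\]
Since $1/\sqrt{1.501}>0.816$ and $1/\sqrt{1.38}>0.851$, estimate~\eqref{eq:disk} yields
\begin{equation}\label{eq:areas}
 \area C<0.368\pi,\qquad\area C^*<0.298\pi.
\end{equation}
The right side of~\eqref{eq:count} is thus less than $12\cdot0.666\pi<8\pi$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the covering statement for $V$ remains to be proved. Suppose that six balls of radius $1/2$ cover $V$. Their preimages are closed and cover $\Sph^2$. Discard those that lie in great circles. The set left uncovered is open and has area zero, so it is empty. By Lemma~\ref{lem:preimage}, the sphere is now covered by at most six antipodal pairs of small ellipses, contrary to Proposition~\ref{prop:cover}.
\end{proof}

For larger radii the preimage can be a thin band around a great circle. As in~\cite{ABPR}, we exclude bands by their area and then pass to a net.

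\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $d=0.00317$ and $R=\sqrt{1/4+d^2}$, so that $R>0.50001$. We claim that the preimage $E$ of a ball of radius $R$ either is an antipodal pair of small ellipses or has area less than $0.32\pi$. By Lemma~\ref{lem:preimage} we may assume $\sigma<0$, which forces $\mu_1<0$. Then~\eqref{eq:sigma} gives $-\sigma\le d^2$ and $\tr Q=3c>\frac12-\sqrt3\,d>0.494$.

If $\mu_1+\mu_2>0$, then~\eqref{eq:axes} applies and $h\le a<1$. For $h\le1/2$ the ellipses are clearly small. For $h>1/2$ we have $\mu_2>-\mu_1>\mu_3/4$ and $\mu_3\ge c>0.16$. Hence $2ah\le a^2+h^2\le1+d^2/0.0064<1.002$, and the ellipses are again small.

If $\mu_1+\mu_2\le0$, then $\mu_3\ge\tr Q>0.494$, so $\mu_1^2\le\tr Q^2-(\tr Q)^2\le2d^2$ and $\mu_1+\mu_3>0$. Now $\sigma+\mu_1^2=(\mu_1+\mu_2)(\mu_1+\mu_3)\le0$ shows that $\mu_1\ge-d$. Every $u\in E$ therefore satisfies $0.494u_3^2\le d(1-u_3^2)$, and so $|u_3|<0.08$. It follows that $\area E<0.32\pi$, and the claim is proved.

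Suppose that six such preimages cover $\Sph^2$. By Proposition~\ref{prop:cover}, one of them has area less than $0.32\pi$. The first bound in~\eqref{eq:areas} holds for every small ellipse, so their total area is less than $0.32\pi+10\cdot0.368\pi=4\pi$. This is impossible, and so six balls of radius $R$ do not cover $V$.

Finally, take a finite $F\subset V$ that contains two points at distance $1$ and comes within $R-0.50001$ of every point of $V$. If six balls of radius $0.50001$ contained $F$, the concentric balls of radius $R$ would contain $V$.
\end{proof}

\section*{AI use disclosure}
The argument and the text of this note were produced by an AI system.

\end{document}
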